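\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ptop}{P_{\rm top}}
\newcommand{\Pseq}{P_{\rm seq}}
\newcommand{\Xseq}{X_{\rm seq}}
\newcommand{\uphi}{\overline{\phi}}
\newcommand{\lphi}{\underline{\phi}}
\newcommand{\uZ}{\overline{Z}}
\newcommand{\lZ}{\underline{Z}}
\newcommand{\eps}{\varepsilon}

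\title[The domain of computability of the pressure]{The exact domain of computability of topological pressure on shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine where the topological pressure is computable when a shift space is given by its language, either alone or together with a generating set or a countable labeled graph. For a coded shift with an arbitrary generating set, the pressure is computable exactly at the potentials with full sequential pressure. This removes the unique representation hypothesis from theorems of Burr, Das, Wolf, and Yang and of Hedges. At every other potential, each number strictly between the sequential and the topological pressure is the pressure of arbitrarily close coded shifts. We also characterize the points at which an equilibrium state is computable. For a shift space given only by its language, we obtain a necessary and sufficient condition in terms of attractors and repellers. Finally, we prove one criterion for all countable labeled graphs that contains both conditions.
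\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
The topological pressure is a central quantity of the thermodynamic formalism. It includes the entropy as a special case and determines the equilibrium states. It is therefore natural to ask when a computer can approximate it, with a guaranteed error bound, from finitely many pieces of information about a system. For a shift space over a finite alphabet, the language always provides upper bounds that converge to the pressure. The difficulty is to find lower bounds.

Spandl \cite{Spandl} proved that the pressure is computable on subshifts of finite type and on sofic shifts, and Hedges and Pavlov \cite{HP} studied the problem over amenable groups. On the other hand, a shift with decidable language may have non-computable entropy \cite{HS,GH}. Burr, Das, Wolf, and Yang \cite{BDWY} considered the coded shifts of \cite{BH}, for which a generating set is available in addition to the language. They assumed that the generating set is a \emph{unique representation}, meaning that no sequence splits into generators in two ways. They showed that the pressure is computable on a class $FSSP$ of potentials, and that it is not computable outside a larger class $FSP$. Hedges \cite{Hedges} recently disproved their conjecture that these classes coincide. He also extended computability to all of $FSP$, again for unique representations.

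Both proofs induce on the boundaries between generators, and these boundaries are not defined for an ambiguous generating set. Every coded shift has some unique representation \cite{BPR}, but this does not remove the hypothesis, because the class $FSP$ depends on the generating set. For shift spaces given only by their language, \cite[Theorem B]{BDWY} gives a sufficient condition for non-computability, and that condition is not necessary. In this paper we give necessary and sufficient conditions in both settings, with no hypothesis on the shift space or on its presentation.

\subsection{Main results}
Let $\cA$ be an alphabet with $d$ letters and let $f$ be the shift map on $\Sigma=\cA^\bZ$. Shift spaces are nonempty, and potentials belong to $C(\Sigma,\bR)$. We write $\cM_X$ for the invariant Borel probability measures on a shift space $X$, $\cL_n(X)$ for its words of length $n$, and $P_\mu(\phi)=h_\mu(f)+\int\phi\,d\mu$.

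A \emph{generating set} $\cG=\{g_1,g_2,\dots\}$ is any nonempty set of nonempty words. Let $\Xseq(\cG)$ be the set of bi-infinite concatenations of generators. Its closure $X=X(\cG)$ is a \emph{coded shift}. Put $X_m=X(\{g_1,\dots,g_m\})$. We say that a measure is \emph{carried} by a set if that set contains a Borel set of full measure.

\begin{definition}[cf.\ \cite{BDWY}]
The \emph{sequential pressure} is
\[
\Pseq(\cG,\phi)=\sup\{P_\mu(\phi):\mu\in\cM_X\text{ is carried by }\Xseq(\cG)\}.
\]
The potential $\phi$ has \emph{full sequential pressure}, or belongs to $FSP$, if $\Pseq(\cG,\phi)=\Ptop(X,\phi)$.
\end{definition}

Two generating sets are \emph{$m$-close} if they contain the same words of length at most $m$ and their coded shifts have the same words of length $m$. Computability at a point is defined in Section \ref{sec:comp}. In Theorem A the input consists of oracles for $\cG$, for the language of $X$, and for $\phi$.

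\begin{thmA}
Let $\cG$ be any generating set, let $X=X(\cG)$, and let $\phi\in C(\Sigma,\bR)$.
\begin{enumerate}[\rm(i)]
\item $\Pseq(\cG,\phi)=\lim_{m\to\infty}\Ptop(X_m,\phi)$.
\item The pressure is computable at $(\cG,\phi)$ if and only if $\phi$ has full sequential pressure. One Turing machine works at all such pairs.
\item If $\Pseq(\cG,\phi)<t<\Ptop(X,\phi)$, then for every $m$ there is a generating set $\cG'$ that is $m$-close to $\cG$ and satisfies $\Ptop(X(\cG'),\phi)=t$. If $\phi$ is computable and $t$ is upper semi-computable, then $\cG'$ and the language of $X(\cG')$ can be chosen decidable.
\item An equilibrium state is computable at $(\cG,\phi)$ if and only if $\phi$ has full sequential pressure and has exactly one equilibrium state on $X$.
\end{enumerate}
\end{thmA}

For unique representations, Part (i) and the ``if'' directions of (ii) and (iv) are due to Hedges \cite{Hedges}, and the ``only if'' direction of (ii) is in \cite{BDWY}. We remove the hypothesis by replacing inducing with a counting argument that never selects a decomposition into generators.

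Part (iii) and the ``only if'' direction of (iv) have no counterpart in those papers. Non-computable upper semi-computable numbers are dense in $\bR$. So Part (iii) shows that, for computable $\phi\notin FSP$, arbitrarily close to $\cG$ there are decidable inputs whose pressure is a non-computable number. It is a local version, for pressure, of the realization theorems for entropy in \cite{HS,GH}. Concerning (iv), an example with $0\notin FSP$ and a non-computable measure of maximal entropy was given in \cite{KLW}.

Next suppose that only the language is given. The following quantity turns out to be the best lower bound that the language can certify.

\begin{definition}
A nonempty relatively clopen set $U\subset X$ is \emph{trapping} if $f(U)\subset U$ or $f^{-1}(U)\subset U$. We define
\[
\Lambda(X,\phi)=\sup_{U\text{ trapping}}\ \min\Big\{\int\phi\,d\mu:\mu\in\cM_X,\ \mu(U)=1\Big\}.
\]
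\end{definition}

Thus $\Lambda$ is the supremum, over all attractors and repellers of $X$, of the least average of $\phi$. With $I(X,\phi)=\max_{\mu\in\cM_X}\int\phi\,d\mu$, we have $\Lambda\le I\le\Ptop$.

\begin{thmB}
Let $X$ be any shift space, given by its language, and let $\phi\in C(\Sigma,\bR)$. The pressure is computable at $(X,\phi)$ if and only if $\Ptop(X,\phi)=\Lambda(X,\phi)$. The function $I$ is computable at $(X,\phi)$ if and only if $I(X,\phi)=\Lambda(X,\phi)$. In each case one Turing machine works at all such pairs.
\end{thmB}

The hypothesis of \cite[Theorem B]{BDWY} is equivalent to $\Ptop>I$, so Theorem B contains that result. The statement about $I$ answers the final question of \cite{BDWY}. For the computability of $I$ on a fixed system, see \cite{GaH}.

Every shift space is presented by a countable labeled graph $\Gamma$, and the sequential pressure extends to such graphs (Section \ref{sec:graphs}). In the next theorem the input consists of oracles for $\Gamma$, for the language, and for $\phi$.

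\begin{thmC}
Let $\Gamma$ be any countable labeled graph presenting a shift space $X$, and let $\phi\in C(\Sigma,\bR)$. The pressure is computable at $(\Gamma,\phi)$ if and only if
\[
\Ptop(X,\phi)=\max\{\Pseq(\Gamma,\phi),\Lambda(X,\phi)\}.
\]
One Turing machine works at all such pairs.
\end{thmC}

For a bouquet of loops this is the condition in Theorem A(ii), and for a graph without closed paths it is the condition in Theorem B. The extra generality is useful even for coded shifts. On the Dyck shift, a graph with two components makes the pressure computable at every potential, and no generating set does (Example \ref{ex:Dyck}).

\subsection*{Outline}
Sections \ref{sec:dyn} and \ref{sec:comp} contain the background on shift spaces and computability. In Section \ref{sec:seq} we derive a counting formula for the sequential pressure. Theorem A is proved in Section \ref{sec:coded}, and Theorems B and C in Section \ref{sec:general}. Section \ref{sec:ex} treats particular subshifts, and Section \ref{sec:concl} contains concluding remarks.

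\section{Preliminaries on shift spaces}\label{sec:dyn}

\subsection{Partition sums and pressure}
We write $x[i,j)=x_i\cdots x_{j-1}$ and $S_n\phi=\sum_{k=0}^{n-1}\phi\circ f^k$. For a set $W$ of words, $W^*$ is the set of its finite concatenations, including the empty word. For $w\in\cA^n$, let $[w]=\{x\in\Sigma:x[0,n)=w\}$ and
\[
\uphi(w)=\max_{[w]}S_n\phi,\qquad \lphi(w)=\min_{[w]}S_n\phi,\qquad V_n=\max_{w\in\cA^n}\big(\uphi(w)-\lphi(w)\big).
\]
Then $\uphi(uv)\le\uphi(u)+\uphi(v)$ and $\lphi(uv)\ge\lphi(u)+\lphi(v)$. Uniform continuity gives $V_n=o(n)$. For $W\subset\cA^n$ put $\uZ(W)=\sum_{w\in W}e^{\uphi(w)}$ and $\lZ(W)=\sum_{w\in W}e^{\lphi(w)}$. The pressure satisfies
\begin{equation}\label{eq:P}
\Ptop(X,\phi)=\lim_{n\to\infty}\frac1n\log\uZ(\cL_n(X))=\inf_{n\geq 1}\frac1n\log\uZ(\cL_n(X))=\max_{\mu\in\cM_X}P_\mu(\phi),
\end{equation}
see \cite{Walters}. The maximizing measures are the \emph{equilibrium states}. We also use that $P_\mu(\phi)$ is the average of $P_\nu(\phi)$ over the ergodic components $\nu$ of $\mu$.

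If $\emptyset\ne W\subset\cA^n$, then distinct $k$-tuples of words of $W$ have distinct concatenations. Hence $\lZ(W^k)\ge\lZ(W)^k$, and so
\begin{equation}\label{eq:block}
\Ptop(X(W),\phi)\ge\frac1n\log\lZ(W).
\end{equation}
For any set $M$ of words, define
\[
Q(M,\phi)=\sup_{n\ge1}\frac1n\log\lZ(M\cap\cA^n),
\]
with $\log0=\sup\emptyset=-\infty$. By definition,
\begin{equation}\label{eq:Q}
\uZ(M\cap\cA^n)\le\exp\big(nQ(M,\phi)+V_n\big)\qquad(n\ge1).
\end{equation}

\subsection{Labeled graphs}\label{sec:graphs}
A \emph{graph} is a nonempty set $\Gamma\subset\bN\times\cA\times\bN$ of labeled edges in which every vertex that occurs has an incoming and an outgoing edge. It \emph{presents} the closure $X(\Gamma)$ of the set of labels of bi-infinite paths. The language of $X(\Gamma)$ consists of the labels of finite paths. Finite graphs present exactly the sofic shifts.

Let $\Xseq(\Gamma)$ be the set of labels of bi-infinite paths that visit some vertex at infinitely many positive times. Let $\Pseq(\Gamma,\phi)$ be the supremum of $P_\mu(\phi)$ over the invariant measures carried by $\Xseq(\Gamma)$. The \emph{bouquet} of a generating set $\cG$ has one loop spelling each generator, and these loops meet only at a common base vertex. It has the same set $\Xseq$ as $\cG$. For finite $\Gamma$ or $\cG$, compactness gives $X=\Xseq$, and hence $\Pseq=\Ptop$.

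\section{Preliminaries on computability}\label{sec:comp}

An oracle for the language of $X$ returns $\cL_n(X)$ on input $n$. An oracle for $\phi$ returns, on input $n$, a rational locally constant function at uniform distance less than $2^{-n}$ from $\phi$. An oracle for $\cG$ or $\Gamma$ lists its elements in any order, with repetitions allowed. All results and proofs remain valid if this list is replaced by a membership test.

Working with potentials on $\Sigma$ loses nothing. An oracle for a potential on $X$ yields one for an extension to $\Sigma$: extend the differences of consecutive approximations by zero on inadmissible cylinders, and sum them.

We consider three classes of \emph{inputs}: pairs $(X,\phi)$, pairs $(\cG,\phi)$, and pairs $(\Gamma,\phi)$. The language oracle is supplied in each class. A function on a class is \emph{upper semi-computable} if one machine lists, from any oracles for any input, rationals whose infimum is the value at that input. Lower semi-computability is defined with suprema. The same terms apply to a single real number, without oracles.

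\begin{definition}[cf.\ \cite{BW,BDWY}]\label{def:point}
A function $q$ on a class of inputs is \emph{computable at} an input if there is a machine with the following property. Given $k$ and any oracles for this input, it halts and returns a rational number that is within $2^{-k}$ of the value of $q$ at every input of the class compatible with the answers to its queries.
\end{definition}

The computability of \emph{an equilibrium state} at an input is defined in the same way. The machine returns a finitely supported rational measure that is within $2^{-k}$, in the Wasserstein metric, of some equilibrium state of each compatible input.

Shift spaces are \emph{$m$-close} if they have the same words of length $m$. Graphs are \emph{$m$-close} if they have the same edges between vertices $\le m$ and present $m$-close shifts. In each class, finitely many oracle answers for an input are compatible with all $m$-close inputs having the same potential, once $m$ is large. They are also compatible with all sufficiently small perturbations of the potential.

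\begin{lemma}\label{lem:crit}
Let $q_*\le q$ be functions on a class of inputs, with $q$ upper and $q_*$ lower semi-computable. Suppose that for every input, every $m$, and every $\eps>0$, some $m$-close input with the same potential has $q$-value at most $\eps$ above the $q_*$-value of the original input. Then $q$ is computable exactly at the inputs where $q=q_*$, and one machine works at all of them.
\end{lemma}
\begin{proof}
List upper bounds for $q$ and lower bounds for $q_*$ until two of them differ by less than $2^{-k}$, and return either one. This halts where $q=q_*$, and both bounds hold for every compatible input. If $q-q_*=\delta>0$ at an input, then any finitely many answers are compatible with two inputs whose $q$-values differ by at least $\delta/2$. No output is correct for both when $2^{-k}<\delta/4$.
\end{proof}

The numbers $\uphi(w)$ and $\lphi(w)$ are computable from $w$ and the oracle for $\phi$. So $\Ptop$ is upper semi-computable by \eqref{eq:P}, as observed in \cite{BDWY}. The same holds for $I$, because $I(X,\phi)\le\frac1n\Ptop(X,n\phi)\le I(X,\phi)+\frac1n\log d$.

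\section{The sequential pressure of an arbitrary presentation}\label{sec:seq}

The next lemma is a weighted form of the classical argument that bounds the entropy of a measure by that of a set of full measure, cf.\ \cite{Bowen}.

\begin{lemma}\label{lem:BC}
Let $M$ be a set of words and let $\mu$ be ergodic with $P_\mu(\phi)>Q(M,\phi)$. For $\mu$-almost every $x$ and every $k\in\bZ$, there are only finitely many $n$ with $x[k,k+n)\in M$.
\end{lemma}
\begin{proof}
By invariance it suffices to treat $k=0$. Choose reals with $Q(M,\phi)<q<p<P_\mu(\phi)$, and let
\[
T_n=\{w\in\cA^n:\mu([w])\le\exp(\uphi(w)-np)\}.
\]
By the Shannon--McMillan--Breiman and Birkhoff theorems,
\[
\frac1n\Big(S_n\phi(x)-\log\mu\big([x[0,n)]\big)\Big)\longrightarrow P_\mu(\phi)
\]
almost everywhere. Hence almost every $x$ has $x[0,n)\in T_n$ for all large $n$. On the other hand, \eqref{eq:Q} gives
\[
\sum_{n\ge1}\ \sum_{w\in M\cap T_n}\mu([w])\le\sum_{n\ge1}\exp\big(n(q-p)+V_n\big)<\infty.
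\]
By the Borel--Cantelli lemma, almost every $x$ has $x[0,n)\in M\cap T_n$ for only finitely many $n$.
\end{proof}

For a vertex $v$ of $\Gamma$, let $M_v$ be the set of labels of closed paths at $v$. This is a set of words, so a word spelled by several paths is counted once.

\begin{proposition}\label{prop:seq}
For every graph $\Gamma$, generating set $\cG$, and potential $\phi$,
\begin{align*}
\Pseq(\Gamma,\phi)&=\sup_vQ(M_v,\phi)=\sup\{\Ptop(X(F),\phi):F\subset\Gamma\text{ a finite graph}\},\\
\Pseq(\cG,\phi)&=Q(\cG^*,\phi)=\sup\{\Ptop(X(F),\phi):\emptyset\neq F\subset\cG\text{ finite}\}.
\end{align*}
Moreover, $\Pseq$ is lower semi-computable on both classes of inputs.
\end{proposition}
\begin{proof}
Suppose that $W=M_v\cap\cA^n$ is nonempty. Choose a closed path at $v$ for each word of $W$. These paths form a finite graph $F$ with $X(W)\subset X(F)$. By \eqref{eq:block}, $\sup_vQ(M_v,\phi)\le\sup_F\Ptop(X(F),\phi)$. The latter is at most $\Pseq(\Gamma,\phi)$ because $X(F)\subset\Xseq(\Gamma)$.

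Suppose that some invariant measure $\mu$ carried by $\Xseq(\Gamma)$ has $P_\mu(\phi)>\sup_vQ(M_v,\phi)$. After passing to an ergodic component, we may assume that $\mu$ is ergodic. For each $x\in\Xseq(\Gamma)$ there are $v$ and $k$ with $x[k,k+n)\in M_v$ for infinitely many $n$. This contradicts Lemma \ref{lem:BC}, applied to the countably many sets $M_v$. The first line follows. The same proof, with the single set $\cG^*$ in place of the sets $M_v$, gives the second line.

Finally, after finitely many edges have been listed, we can find the labels of the closed paths of length $n$ at $v$ that use only these edges, and compute their sum $\lZ$. The supremum of the resulting values $\frac1n\log\lZ$ is $\sup_vQ(M_v,\phi)$. Generating sets are handled in the same way.
\end{proof}

\section{Computability of the pressure for coded shifts}\label{sec:coded}

\subsection{The domain of computability}
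\begin{proof}[Proof of Theorem A(i) and (ii)]
Part (i) is contained in Proposition \ref{prop:seq}, since the shifts $X_m$ increase. Every sufficiently large finite set $F\subset\cG$ is $m$-close to $\cG$, and it satisfies $\Ptop(X(F),\phi)\le\Pseq(\cG,\phi)$. Hence Lemma \ref{lem:crit} applies with $q=\Ptop$ and $q_*=\Pseq$.
\end{proof}

In particular, the pressure of a finitely generated coded shift is computable from its generators and $\phi$, since the generators determine its language effectively.

\subsection{Adding generators}
We need three lemmas on the effect of new generators. If $z\in\cG^*$ is nonempty, then \eqref{eq:Q} and Proposition \ref{prop:seq} give
\begin{equation}\label{eq:z}
\uphi(z^j)\le j|z|\,\Pseq(\cG,\phi)+o(j).
\end{equation}
The first lemma is a renewal estimate in the spirit of the loop method of \cite{Petersen}.

\begin{lemma}\label{lem:light}
Let $s>\Pseq(\cG,\phi)$. There is $\eta>0$ such that $\Pseq(\cG\cup W,\phi)\le s$ for every set $W$ of nonempty words with $\sum_{w\in W}e^{\uphi(w)-s|w|}<\eta$.
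\end{lemma}
\begin{proof}
The weight $\omega(w)=e^{\uphi(w)-s|w|}$ is submultiplicative. By \eqref{eq:Q} and Proposition \ref{prop:seq}, $D=\sum_{w\in\cG^*}\omega(w)$ is finite. Put $\eta=1/D$ and $M=(\cG\cup W)^*$. Every word of $M$ has the form $u_0w_1u_1\cdots w_ku_k$ with $u_i\in\cG^*$ and $w_i\in W$. Hence
\[
\sum_{w\in M}\omega(w)\le\sum_{k\ge0}D^{k+1}\Big(\sum_{w\in W}\omega(w)\Big)^k<\infty.
\]
If $Q(M,\phi)>s$, then $\lZ(M\cap\cA^n)\ge e^{sn}$ for some $n$, and therefore for all multiples of $n$. The sum would then diverge. So $\Pseq(\cG\cup W,\phi)=Q(M,\phi)\le s$.
\end{proof}

\begin{lemma}\label{lem:pad}
Let $z\in\cG$ and $\Pseq(\cG,\phi)<a<b$. For all large $N$ and every $W\subset\cA^N$ with $\lZ(W)\ge e^{bN}$, there is $j\ge0$ with $a<\Pseq(\cG\cup Wz^j,\phi)<b$.
\end{lemma}
\begin{proof}
Fix $a<a'<s<b$. Put $L_j=N+j|z|$ and $u_j=\log\lZ(Wz^j)-a'L_j$. Then $u_0>0$, and $u_j\to-\infty$ by \eqref{eq:z}. Choose $j$ with $u_j\ge0>u_{j+1}$. By Proposition \ref{prop:seq}, $\Pseq(\cG\cup Wz^j,\phi)\ge a'$.

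Let $c=a'|z|-\lphi(z)$. Since $u_{j+1}\ge u_j-c$, we have $u_j<c$. Therefore
\[
\sum_{w\in Wz^j}e^{\uphi(w)-s|w|}\le\exp\big(c+V_{L_j}-(s-a')L_j\big).
\]
As $L_j\ge N$, the right side tends to $0$ as $N\to\infty$, uniformly in $W$. Lemma \ref{lem:light} gives $\Pseq(\cG\cup Wz^j,\phi)\le s$ for large $N$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $X=X(\cG)$, and let $\cG_0\subset\cG$ be finite and $m$-close to $\cG$. There are sets $W_i\subset\cA^{N_i}$ with $m<N_i\to\infty$ and
\[
\liminf_{i\to\infty}\frac1{N_i}\log\lZ(W_i)\ge\Ptop(X,\phi),
\]
such that $\cG_0\cup W_iy$ is $m$-close to $\cG$ for every $i$ and every $y\in\cG^*$.
\end{lemma}
\begin{proof}
For each $u\in\cL_m(X)$, fix words $p_u,s_u$ with $p_uus_u\in\cG^*$. For $i>m$, partition $\cL_i(X)$ according to the prefix $u$ and the suffix $u'$ of length $m$. By \eqref{eq:P}, some class $C$ satisfies
\[
\lZ(C)\ge d^{-2m}\exp\big(i\Ptop(X,\phi)-V_i\big).
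\]
Let $W_i=p_uCs_{u'}$. The words $p_u,s_{u'}$ range over a finite set, so $N_i=i+O(1)$ and the stated lower bound holds.

Consider a subword of length $m$ of a concatenation of words from $\cG\cup W_i$. It lies either in a word of $C$ or in a word $u's_{u'}\,g\,p_uu$ with $g\in\cG^*$. The latter is a subword of a word in $\cG^*$. In both cases the subword belongs to $\cL_m(X)$. Conversely, $\cG_0$ already produces all of $\cL_m(X)$. The added generators are longer than $m$, which completes the proof.
\end{proof}

\subsection{The values of the pressure near a point of non-computability}
\begin{proof}[Proof of Theorem A(iii)]
For a finite generating set $F$, write $p(F)=\Ptop(X(F),\phi)=\Pseq(F,\phi)$. Fix a rational $s$ with $\Pseq(\cG,\phi)<s<t$, and rationals $\Ptop(X,\phi)>t_1>t_2>\cdots$ converging to $t$. Let $\cG_0\subset\cG$ be finite and $m$-close to $\cG$, and fix $z\in\cG_0$. By Lemma \ref{lem:close} and \eqref{eq:block}, there is a finite $\cH_0\supset\cG_0$ that is $m$-close to $\cG$ and has $p(\cH_0)>t_1$.

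We construct finite generating sets $\cG_k\subset\cH_k$ such that for all $k\ge0$:
\begin{enumerate}[\rm(a)]
\item $\cG_{k+1}=\cG_k\cup\{y_k\}$, where $y_k\in\cH_k^*$ is longer than $m+k$ and contains every word of $\cL_{m+k}(X(\cH_k))$;
\item $p(\cG_{k+1})<s$;
\item $\cH_{k+1}\subset\cH_k^*$ and $t_{k+2}<p(\cH_{k+1})<t_{k+1}$.
\end{enumerate}
Suppose that $\cG_k\subset\cH_k$ are given, with $p(\cG_k)<s$ and $p(\cH_k)>t_{k+1}$. Choose $h\in\cH_k^*$ containing every word of $\cL_{m+k}(X(\cH_k))$, and choose $s'\in(p(\cG_k),s)$. By \eqref{eq:z}, $\uphi(hz^j)-s'|hz^j|\to-\infty$. By Lemma \ref{lem:light}, the word $y_k=hz^j$ satisfies (a) and (b) for large $j$.

Since $Q(\cH_k^*,\phi)>t_{k+1}$, the set $W=\cH_k^*\cap\cA^N$ satisfies $\lZ(W)\ge e^{t_{k+1}N}$ for all multiples $N$ of some integer. Apply Lemma \ref{lem:pad} to $\cG_{k+1}$, with $a=t_{k+2}$ and $b=t_{k+1}$. It gives $N$ and $j$ such that $\cH_{k+1}=\cG_{k+1}\cup Wz^j$ satisfies (c).

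Let $\cG'=\bigcup_k\cG_k$ and $X'=X(\cG')$. For every $k$ we have $\cG'\subset\cH_k^*$, so $X'\subset X(\cH_k)$. Thus $\Ptop(X',\phi)\le t$ by (c). Together with (a), this inclusion gives
\begin{equation}\label{eq:lang}
\cL_{m+k}(X')=\cL_{m+k}(X(\cH_k)).
\end{equation}
By \eqref{eq:P}, $\frac1{m+k}\log\uZ(\cL_{m+k}(X'))\ge p(\cH_k)>t$. Letting $k\to\infty$, we obtain $\Ptop(X',\phi)=t$. The set $\cG'$ is $m$-close to $\cG$, by \eqref{eq:lang} with $k=0$ and because every $y_k$ is longer than $m$.

Now let $\phi$ be computable and $t$ upper semi-computable. Then $(t_k)$ can be chosen computable, and $s,\cG_0,\cH_0$ are finite data. The requirements (a)--(c) and $\cG_{k+1}\subset\cH_{k+1}$ consist of decidable conditions and strict inequalities between computable reals. They can always be met, so a dovetailed search finds $y_k$ and $\cH_{k+1}$. The set $\cG'$ is decidable because $|y_k|>m+k$, and the language of $X'$ is decidable by \eqref{eq:lang}.
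\end{proof}

\subsection{Equilibrium states}
\begin{proof}[Proof of Theorem A(iv)]
For sufficiency we follow the argument of \cite{Hedges}, now using Proposition \ref{prop:seq}. The space of Borel probability measures on $\Sigma$ is recursively compact \cite{GHR}. That is, a machine can list all of its finite covers by balls with rational radii centered at finitely supported rational measures. Put $H_n(\nu)=-\sum_{w\in\cA^n}\nu([w])\log\nu([w])$. From the oracles we can list such balls whose union equals the union of the open sets
\[
\{\nu:\nu(C)\ne\nu(f^{-1}C)\},\qquad\{\nu:\nu([w])>0\},\qquad\Big\{\nu:\tfrac1nH_n(\nu)+\int\phi\,d\nu<q\Big\}.
\]
Here $C$ ranges over all cylinders, $w$ over the words not in the language of $X$, $n$ over the positive integers, and $q$ over the listed lower bounds for $\Pseq(\cG,\phi)$.

Since $h_\nu(f)=\inf_nH_n(\nu)/n$ for invariant $\nu$, the complement of this union is
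\[
E=\{\nu\in\cM_X:P_\nu(\phi)\ge\Pseq(\cG,\phi)\}.
\]
For every input, $E$ contains all equilibrium states. Search for a ball of radius $2^{-k}$ that covers the space together with finitely many listed balls, and return its center. The output is correct for every compatible input. Under the hypotheses in (iv), $E$ is a single point, so the search halts.

For necessity, it suffices to find two disjoint compact sets of measures with the following property. For each of the two sets, any finitely many oracle answers are compatible with an input whose equilibrium states all lie in that set.

Suppose first that $\mu_1\ne\mu_2$ are equilibrium states. Choose a continuous $\psi$ with $\int\psi\,d\mu_1>\int\psi\,d\mu_2$. For $\delta>0$, every equilibrium state $\theta$ of $\phi+\delta\psi$ has $\int\psi\,d\theta\ge\int\psi\,d\mu_1$. Every equilibrium state $\theta$ of $\phi-\delta\psi$ has $\int\psi\,d\theta\le\int\psi\,d\mu_2$. These two inequalities define the required sets.

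Suppose now that the equilibrium state $\mu$ is unique, hence ergodic, and that $\Pseq(\cG,\phi)<a<b<\Ptop(X,\phi)$. Fix $z\in\cG$, and choose $\tau>0$ and $K$ with
\[
\frac{\Ptop(X,\phi)+\tau\lphi(z)}{1+\tau|z|}>b,\qquad K>\Big(1+\frac1\tau\Big)\big(\log d+\|\phi\|_\infty+|a|\big).
\]
Put $c=(b-a)/K$. Let $B_\ell$ be the clopen set of $x$ such that $x[0,\ell)$ is a subword of $zzz\cdots$. By invariance, $\mu(B_\ell)$ decreases to $\mu(O)$, where $O$ is the periodic orbit spelled by $z$. We have $\mu(O)=0$, because $\mu$ is ergodic and is not carried by $\Xseq(\cG)$. Fix $\ell$ with $\mu(B_\ell)<c$. We show that for every $m\ge|z|$ there is an $m$-close generating set whose equilibrium states $\theta$ all satisfy $\theta(B_\ell)\ge c$. The required sets are then $\{\mu\}$ and $\{\theta:\theta(B_\ell)\ge c\}$.

Take $\cG_0$ and $W_i$ as in Lemma \ref{lem:close}. Put $j=\lceil\tau N_i\rceil$, $L=N_i+j|z|$, and $\cH=\cG_0\cup W_iz^j$. Then $\cH$ is $m$-close to $\cG$. For large $i$, Inequality \eqref{eq:block} gives
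\[
\Ptop(X(\cH),\phi)\ge\frac{\log\lZ(W_i)+j\lphi(z)}{L}>b.
\]
Let $\psi=\phi-K\mathbf 1_{B_\ell}$. Each $w\in W_iz^j$ satisfies $\overline\psi(w)\le\|\phi\|_\infty L-K(j|z|-\ell)$. Since $L\le(1+1/\tau)j|z|$, the choice of $K$ gives
\[
\sum_{w\in W_iz^j}e^{\overline\psi(w)-aL}\le\exp\Big(\big(\log d+\|\phi\|_\infty+|a|\big)L-Kj|z|+K\ell\Big)\longrightarrow0
\]
as $i\to\infty$. Also $\Pseq(\cG_0,\psi)\le\Pseq(\cG,\phi)<a$. By Lemma \ref{lem:light} and the finiteness of $\cH$, we get $\Ptop(X(\cH),\psi)\le a$ for large $i$. Every equilibrium state $\theta$ of $\phi$ on $X(\cH)$ therefore satisfies
\[
b<P_\theta(\phi)=P_\theta(\psi)+K\theta(B_\ell)\le a+K\theta(B_\ell).
\]
Thus $\theta(B_\ell)\ge c$.
\end{proof}

\section{Computability of the pressure for general shifts}\label{sec:general}

We first show that the language certifies the lower bound $\Lambda$.

\begin{lemma}\label{lem:Lambda}
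For each trapping set, the minimum in the definition of $\Lambda$ is attained by an ergodic measure. The function $\Lambda$ is lower semi-computable.
\end{lemma}
\begin{proof}
Suppose that $f(U)\subset U$, and let $\lambda=\sup_n\frac1n\min_US_n\phi$. If $\mu$ is invariant and $\mu(U)=1$, then integrating $S_n\phi$ shows that $\int\phi\,d\mu\ge\lambda$. Let $x_n\in U$ minimize $S_n\phi$. Any accumulation point of the measures $\frac1n\sum_{k=0}^{n-1}\delta_{f^kx_n}$ is invariant, gives $U$ full measure, and has integral at most $\lambda$. So the minimum equals $\lambda$, and it is attained by almost every ergodic component of this measure. If $f^{-1}(U)\subset U$, the same holds with Birkhoff sums for $f^{-1}$.

Each clopen subset of $X$ is a finite union of cylinders. The language decides whether it is trapping, and the oracles compute the minima of Birkhoff sums over it. Hence $\Lambda$ is the supremum of a sequence that is computable from the oracles.
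\end{proof}

Next we show that no larger bound can be certified. Call a finite or infinite word \emph{$m$-admissible} if all of its subwords of length $m+1$ belong to $\cL_{m+1}(X)$. For a nonempty word $p$, let $\mu_p$ be the invariant measure on the periodic orbit spelled by $p$.

\begin{lemma}\label{lem:ray}
Let $m\ge1$, $\eps>0$, and $u\in\cL_{m+1}(X)$. There is an $m$-admissible word $sppp\cdots$ that begins with $u$ and has $\int\phi\,d\mu_p<\Lambda(X,\phi)+\eps$. Similarly, there is an $m$-admissible word $\cdots p'p'p's'$ that ends with $u$ and has $\int\phi\,d\mu_{p'}<\Lambda(X,\phi)+\eps$.
\end{lemma}
\begin{proof}
Let $R$ be the set of suffixes of length $m$ of the finite $m$-admissible words that begin with $u$. The set $U=\{x\in X:x[0,m)\in R\}$ is nonempty and clopen. If $x\in U$, then appending $x_m$ to such a word ending in $x[0,m)$ preserves $m$-admissibility. So $f(U)\subset U$.

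By Lemma \ref{lem:Lambda}, some ergodic $\mu$ has $\mu(U)=1$ and $\int\phi\,d\mu\le\Lambda(X,\phi)$. By the Birkhoff and Poincar\'e theorems, there is $x\in U$ with $\frac1nS_n\phi(x)\to\int\phi\,d\mu$ and with $x[n,n+m)=x[0,m)$ for infinitely many $n$. For such an $n\ge m$, put $p=x[0,n)$. Then $ppp\cdots$ begins with $x[0,n+m)$, so it is $m$-admissible. Moreover,
\[
\int\phi\,d\mu_p\le\frac{S_n\phi(x)+V_n}{n}<\Lambda(X,\phi)+\eps
\]
when $n$ is large. Since $x\in U$, there is an $m$-admissible word $s\,x[0,m)$ that begins with $u$. The word $sppp\cdots$ has the required properties. The second statement follows by reversing time, which leads to a set with $f^{-1}(U)\subset U$.
\end{proof}

Approximations of a shift by orbits asymptotic to periodic orbits appear in the proof of \cite[Theorem B]{BDWY} and in \cite{PS}. In the next proposition we place the periodic orbits where they cost at most $\Lambda+\eps$, and we keep a prescribed part of the graph.

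\begin{proposition}\label{prop:approx}
Let $\Gamma$ present $X$, and let $m\ge1$ and $\eps>0$. There is a finite graph $\Gamma'$ that is $m$-close to $\Gamma$ and satisfies
\[
\Ptop(X(\Gamma'),\phi)\le\max\{\Pseq(\Gamma,\phi),\Lambda(X,\phi)+\eps\}.
\]
\end{proposition}
\begin{proof}
Let $F\subset\Gamma$ be a finite set of edges that contains all edges between vertices $\le m$ and contains a path spelling each word of $\cL_{m+1}(X)$. For each vertex $v$ of $F$, choose paths of length $m+1$ in $\Gamma$ starting and ending at $v$, with labels $u_v$ and $u'_v$ respectively.

Extend $u_v$ to a word $sppp\cdots$ by Lemma \ref{lem:ray}. Attach to $v$ an \emph{outgoing lasso}: a simple path from $v$ spelling $sp$, followed by a simple cycle spelling $p$. In the same way, attach an \emph{incoming lasso} that spells a left-infinite extension of $u'_v$ and ends at $v$. Apart from $v$, each lasso uses its own new vertices, all greater than $m$. The union $\Gamma'$ of $F$ and the lassos is a finite graph. It has the same edges as $\Gamma$ between vertices $\le m$.

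Consider a path of length $m+1$ in $\Gamma'$. If it meets no vertex of $F$, then it lies in one lasso, and its label is in $\cL_{m+1}(X)$ by $m$-admissibility. Otherwise it consists of a final piece of an incoming lasso at some $v$, a path in $F$ from $v$ to some $v'$, and an initial piece of an outgoing lasso at $v'$. Each piece may be empty. The first piece spells a suffix of $u'_v$ and the last spells a prefix of $u_{v'}$. So the label is that of a path in $\Gamma$. Together with the choice of $F$, this gives $\cL_{m+1}(X(\Gamma'))=\cL_{m+1}(X)$. Hence $\Gamma'$ is $m$-close to $\Gamma$.

Since $\Gamma'$ is finite, Proposition \ref{prop:seq} gives $\Ptop(X(\Gamma'),\phi)=\max_vQ(M'_v,\phi)$, where $M'_v$ is the set of labels of closed paths at $v$ in $\Gamma'$. A closed path at a vertex of $F$ stays in $F\subset\Gamma$, so such a vertex contributes at most $\Pseq(\Gamma,\phi)$. At a vertex on the cycle of a lasso, the closed paths spell the powers of one rotation of the cycle word $p$. Such a vertex contributes at most $\int\phi\,d\mu_p<\Lambda(X,\phi)+\eps$. The remaining vertices lie on no closed path.
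\end{proof}

\begin{proof}[Proof of Theorem C]
The function $q_*=\max\{\Pseq,\Lambda\}$ is at most $\Ptop$. It is lower semi-computable by Proposition \ref{prop:seq} and Lemma \ref{lem:Lambda}. Proposition \ref{prop:approx} provides the remaining hypothesis of Lemma \ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose a countable dense subset of $X$. For each of its points take a bi-infinite line of distinct vertices spelling that point, and let $\Gamma$ be the disjoint union of these lines. Then $\Gamma$ presents $X$ and $\Pseq(\Gamma,\phi)=-\infty$. By Proposition \ref{prop:approx}, for all $m$ and $\eps>0$ there is a shift space $Y$ that is $m$-close to $X$ and satisfies
\[
I(Y,\phi)\le\Ptop(Y,\phi)\le\Lambda(X,\phi)+\eps.
\]
Apply Lemma \ref{lem:crit} with $q_*=\Lambda$, first to $q=\Ptop$ and then to $q=I$.
\end{proof}

\section{Computability of the pressure for particular subshifts}\label{sec:ex}

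For transitive shifts, the condition in Theorem B takes a simple form.

\begin{corollary}
Suppose that any two words of $X$ can be joined, in either order, within its language. Then $I$ is computable at $(X,\phi)$ if and only if $\int\phi\,d\mu$ is the same for all $\mu\in\cM_X$. The pressure is computable at $(X,\phi)$ if and only if, in addition, $X$ has zero entropy.
\end{corollary}
\begin{proof}
The only trapping set is $X$, so $\Lambda(X,\phi)=\min_{\mu\in\cM_X}\int\phi\,d\mu$. Apply Theorem B.
\end{proof}

Without transitivity, the position of the equilibrium states matters.

\begin{example}\rm
Let $X$ be the shift of non-decreasing sequences in $\{0,1,2\}$, and let $\phi(x)=c_{x_0}$. The ergodic measures sit on the three fixed points, so $\Ptop(X,\phi)=\max\{c_0,c_1,c_2\}$. Points that are eventually equal to $2$ are dense. Hence every trapping set with $f(U)\subset U$ contains the fixed point $2^\infty$, and $\{x:x_0=2\}$ is such a set containing no other fixed point. The same holds for $f^{-1}$ and the symbol $0$. Thus $\Lambda(X,\phi)=\max\{c_0,c_2\}$, and the pressure is computable at $(X,\phi)$ if and only if $c_1\le\max\{c_0,c_2\}$.
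\end{example}

Theorem C also identifies what the best presentation of a shift can achieve. Let $P_{\rm sof}(X,\phi)$ be the supremum of $\Ptop(Y,\phi)$ over the sofic shifts $Y\subset X$. Recall from \cite{Petersen} that $X$ is \emph{almost sofic} if $P_{\rm sof}(X,0)=\Ptop(X,0)$.

\begin{corollary}
The pressure is computable at $(\Gamma,\phi)$ for some graph $\Gamma$ presenting $X$ if and only if $\Ptop(X,\phi)=\max\{P_{\rm sof}(X,\phi),\Lambda(X,\phi)\}$. One graph serves for all such $\phi$. In particular, the entropy is computable at some presentation of $X$ if and only if $X$ is almost sofic or has zero entropy.
\end{corollary}
\begin{proof}
Proposition \ref{prop:seq} gives $\Pseq(\Gamma,\phi)\le P_{\rm sof}(X,\phi)$. Equality holds for all $\phi$ if $\Gamma$ is the disjoint union of a presentation of $X$ with finite presentations of the countably many sofic subshifts of $X$. Now apply Theorem C, and note that $\Lambda(X,0)=0$.
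\end{proof}

\begin{example}\label{ex:Dyck}\rm
Consider opening brackets $\alpha_1,\alpha_2$ and closing brackets $\beta_1,\beta_2$. A word is \emph{balanced} if repeated deletion of subwords $\alpha_i\beta_i$ reduces it to the empty word. The Dyck shift $D$ is generated by the set $\mathcal B$ of nonempty balanced words. Its language consists of the words that reduce to a string of closing brackets followed by a string of opening brackets.

The sets $\cG_+=\mathcal B\cup\{\alpha_1,\alpha_2\}$ and $\cG_-=\mathcal B\cup\{\beta_1,\beta_2\}$ also generate $D$. One-sided modifications of this kind were used in \cite{KSW} to describe the measures of maximal entropy. Let $\Gamma$ be the disjoint union of their bouquets, and let $q=\max_\pm\Pseq(\cG_\pm,\phi)\le\Pseq(\Gamma,\phi)$. Every word of $D$ lies in $\cG_-^*\cG_+^*$, so \eqref{eq:Q} and Proposition \ref{prop:seq} give
\[
\uZ(\cL_n(D))\le\sum_{j=0}^n\exp(nq+V_j+V_{n-j}),
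\]
where $V_0=0$. Hence $\Ptop(D,\phi)=\Pseq(\Gamma,\phi)$, and the pressure is computable at $(\Gamma,\phi)$ for every $\phi$.

In contrast, no generating set $\cG$ of $D$ gives full sequential pressure to both $30\cdot\mathbf 1_{[\alpha_1]}$ and $30\cdot\mathbf 1_{[\beta_2]}$. Suppose that one does. Both pressures are at least $30$, because $D$ contains the fixed points $\alpha_1^\infty$ and $\beta_2^\infty$. Since $29-\log4>27$, Proposition \ref{prop:seq} yields $u,v\in\cG^*$ such that more than $9/10$ of the letters of $u$ are $\alpha_1$, and more than $9/10$ of the letters of $v$ are $\beta_2$.

Let $e$ count opening minus closing brackets, and let $e_1$ count $\alpha_1$ minus $\beta_1$. Then
\[
e(u)>0>e(v),\qquad e_1(u)>\tfrac45e(u),\qquad e_1(v)>-\tfrac18|e(v)|.
\]
So the word $w=u^{|e(v)|}v^{e(u)}\in\cG^*$ has $e(w)=0$ and $e_1(w)>0$. Some cyclic rotation of $w$ has $e\ge0$ on all of its prefixes. This rotation is a subword of $ww$, so it is a word of $D$, and it must be balanced. Then $e_1(w)=0$, a contradiction.
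\end{example}

\section{Concluding remarks}\label{sec:concl}

Like the results of \cite{BDWY}, our criteria concern computation from oracles, where the answer must be valid for every input compatible with the data read. A particular value of the pressure may be a computable number at an input where the criterion fails, as happens for the Dyck shift. Theorem A(iii) describes the other values that occur nearby. Its effective part is sharp, since a decidable language and a computable potential always give an upper semi-computable pressure.

We have characterized the computability of equilibrium states only for generating sets, and not for general graphs. We also do not address the question in \cite{BDWY} of whether every potential on an Alpha-Beta shift has full sequential pressure. By Proposition \ref{prop:seq}, that question is now one about the weighted growth rate of $\cG^*$, and it can be studied with any convenient generating set.

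\end{document}
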